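\documentclass{amsproc}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\T}{\mathcal T}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\ot}{\otimes}
\newcommand{\m}{\mathfrak m}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Mat}{Mat}

\begin{document}

\title[Quantum Affine Algebras and Thick Tensor Ideals]
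{Quantum Affine Algebra $U_q(\widehat{\mathfrak g})$, Cohomology Rings and Classification of Thick Tensor Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass{Primary 17B37, 18G80; Secondary 16E40, 18M05}
\keywords{Quantum affine algebra, Drinfel'd realization, cohomology ring, support variety, thick tensor ideal.}

\begin{abstract}
We classify the thick tensor ideals in the derived category of finite-dimensional modules over any untwisted quantum affine algebra with generic parameter. We do the same for a family of tensor subcategories, cut out by central operators that we construct from the Drinfel'd generators. The whole derived category has no proper nonzero ideal. The smallest subcategory in the family still contains every subquotient of a tensor product of simple modules. Its cohomology ring is a polynomial ring on infinitely many generators of degree two, and its ideals correspond to the Thomason subsets of the homogeneous spectrum of this ring. The support of a local Weyl module is a linear subspace determined by its Drinfel'd polynomials.
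\end{abstract}

\maketitle

\section{Introduction}

\noindent{\bf 1.1} \ In 1987, Drinfel'd [Dr] proposed a presentation of quantum affine algebras by loop generators, as a tool for studying their finite-dimensional modules. Beck [Be] proved it in 1994, and Hu--Rosso--Zhang [HRZ] gave a two-parameter version in type $A$ in 2008. Multiparameter quantum groups are cocycle deformations of one-parameter ones [PHR], and we work with a single transcendental parameter $q$.

The finite-dimensional modules form a rigid tensor category $\C$, which is neither semisimple nor braided. Much is known about its $q$-characters ([FR], [FM]), its blocks ([EM2], [CM]) and its quantum Grothendieck ring ([HL]). Our subject is the way in which its objects are linked by tensor products and extensions together.

\medskip\noindent{\bf 1.2} \ The basic form of this question is the following. When can a complex $X$ be built from a complex $Z$ by tensoring on either side, forming cones and passing to direct summands? To answer it is to classify the thick tensor ideals of the derived category. This was done for commutative rings and schemes by Hopkins [Ho], Neeman [Ne] and Thomason [Th], and for stable categories of finite groups by Benson--Carlson--Rickard [BCR]. Balmer [Ba] built a general theory, which Nakano--Vashaw--Yakimov [NVY] extended to categories without a braiding. For quantum groups, the known results concern finite type at roots of unity (see [Os], [NVY], [NP]). We know of no such classification for a quantum affine algebra.

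\medskip\noindent{\bf 1.3} \ We solve the problem in all untwisted types. Let $\Xi$ be the abelian group that parametrizes the blocks of $\C$, and put $E=\bigoplus_{k\ge1}\Xi\ot_\ZZ\CC$. Using the Drinfel'd generators, we let every $p\in E^*$ act on every module by a nilpotent endomorphism that obeys the Leibniz rule. For a subspace $F\subseteq E$, the modules killed by $F^\perp$ form a tensor subcategory $\C_F$. We have $\C_E=\C$, while $\C_0$ still contains all subquotients of tensor products of simple modules. Our results are these.
\begin{enumerate}
\item The cohomology ring $H_F=\Ext^*_{\C_F}(\one,\one)$ is the symmetric algebra of $E/F$, with $E/F$ in degree $2$. All $\Ext$ modules are finitely presented over it (Theorem 3.5).
\item Cohomological support gives a bijection between the thick tensor ideals of $D^b(\C_F)$ and the Thomason subsets of $\Spec^hH_F$. The supports of local Weyl modules are explicit linear subspaces (Theorem 3.8).
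\item In particular, \emph{every nonzero object generates $D^b(\C)$ as a thick tensor ideal} (Corollary 3.9).
\end{enumerate}
Statement (3) cannot be seen in the Grothendieck ring, which is a polynomial ring. Statements (1) and (2) show that a nontrivial theory of support varieties exists in characteristic zero at generic $q$. In this theory $V\ot V$ has smaller support than $V$ for a fundamental module $V$, so the tensor product property fails. Failures of that property for finite-dimensional Hopf algebras were found in [BW].

\medskip\noindent{\bf 1.4} \ The main tool is a derivative on complexes. If $V$ is a fundamental module that is extreme among those occurring in $X$, there is an $R$-matrix ${}^*V\ot X\to X\ot{}^*V$. Its fibre lies in the ideal of $X$ and has smaller degree in $V$. Repeating this, we replace $X$ by a complex that has only trivial composition factors and generates the same ideal. The triangle lifts the boson relation of Hernandez--Leclerc [HL], and has an analogue for quiver Hecke algebras in [KK].

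The central operators were suggested by the elliptic central characters of Etingof--Moura [EM2]. The degree two classes are modelled on the operators of Eisenbud [Ei]. Proposition 2.3 adapts to finite-dimensional modules the cell structure of [BN], [Cu], [Na2]; compare [Fu].

We do not treat twisted types or algebraic values of $q$, in particular roots of unity. We also give no closed formula for the support of a general simple module.

\medskip\noindent{\bf 1.5} \ Section 2 recalls the facts we need and computes extensions of Weyl modules. Section 3 constructs the central operators, determines the cohomology rings and states the classification theorem. Section 4 proves it.

\section{Quantum Affine Algebra $U_q(\widehat{\mathfrak g})$ and Weyl Modules}

\noindent{\bf 2.1} \ Let $\mathfrak g$ be a complex simple Lie algebra with Cartan matrix $(c_{ij})_{i,j\in I}$ and coprime symmetrizers $d_i$. Put $\kappa=r^\vee h^\vee$, the lacing number times the dual Coxeter number. Fix a transcendental $q\in\CC$. After applying an automorphism of $\CC$, we may assume $|q|\ne1$.

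Let $U$ be the quantum affine algebra $U_q(\widehat{\mathfrak g})$, without degree operator and with central element $1$, equipped with the Drinfel'd--Jimbo coproduct. It has Drinfel'd generators $x_i^\pm(n)$, $k_i^{\pm1}$, $a_i(\ell)$, where $a_i(\ell)=\ell h_{i,\ell}/[d_i\ell]_q$ in the notation of [FR]. The $k_i$ and $a_i(\ell)$ commute. Define integers $c_{ij}(s)$ by $[c_{ij}]_{q^{d_i}}=\sum_sc_{ij}(s)q^s$. Then
\begin{equation}\label{rel}
[a_i(\ell),x_j^\pm(n)]=\pm\sum_s c_{ij}(s)\,q^{s\ell}\,x_j^\pm(n+\ell).
\end{equation}
Let $\C$ be the category of finite-dimensional $U$-modules of type $1$, and $\one$ the trivial module. The right dual ${}^*M$ comes with maps $\mathrm{ev}\colon M\ot{}^*M\to\one$ and $\mathrm{coev}\colon\one\to{}^*M\ot M$, so that
\[
\Hom(M\ot X,Z)\cong\Hom(X,{}^*M\ot Z).
\]

A \emph{letter} is a pair $\xi=(i,z)\in I\times\CC^\times$, and its \emph{coset} is $zq^\ZZ$. To each letter attach a variable $Y_\xi$, and put $A_{j,z}=\prod_{i,s}Y_{(i,zq^s)}^{c_{ij}(s)}$. The simple modules $L(m)$ are indexed by the \emph{dominant} monomials $m=\prod Y_\xi^{m_\xi}$, those with all $m_\xi\ge0$. The element $a_i(\ell)$ acts on the highest vector of $L(m)$ by $\sum_zm_{(i,z)}z^\ell$. The fundamental modules are $V_\xi=L(Y_\xi)$. A \emph{word} is a tensor product $V_{\xi_1}\ot\cdots\ot V_{\xi_n}$, and its monomial is $Y_{\xi_1}\cdots Y_{\xi_n}$.

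We use these facts from [FR] and [FM, \S\S4, 6].

\smallskip\noindent(Q1) The $q$-character $\chi$ is a ring homomorphism on the Grothendieck ring. The monomial $m$ occurs once in $\chi(L(m))$, and the other monomials are $m$ times nonempty products of $A_{j,z}^{-1}$'s.

\smallskip\noindent(Q2) The monomials of $\chi(V_{(i,z)})$ other than $Y_{(i,z)}$ are not dominant. They involve only letters $(j,zq^k)$ with $0<k\le\kappa$, and $k=\kappa$ occurs only in the lowest monomial $Y^{-1}_{(\bar i,zq^\kappa)}$. Here $i\mapsto\bar i$ is the opposition involution.

\smallskip\noindent(Q3) ${}^*V_\xi\cong V_{{}^*\xi}$, where ${}^*(i,z)=(\bar i,zq^{\epsilon\kappa})$ and the sign $\epsilon$ depends only on the choice of coproduct.

\smallskip
Put $\deg(i,z)=\epsilon\log|z|/\log|q|$, so that $\deg{}^*\xi=\deg\xi+\kappa$.

\begin{lemm}\label{letters}
{\rm(1)} Let $\deg\eta-\deg\xi\ge\kappa$. If $\eta\ne{}^*\xi$, then $V_\eta\ot V_\xi$ is simple. If $\eta={}^*\xi$, its composition factors are $L(Y_\eta Y_\xi)$ and $\one$.

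{\rm(2)} Let $L(m')$ be a composition factor of a word with monomial $m$. If $m'_\eta>m_\eta$, then $\deg\eta$ lies strictly between the degrees of two letters of $m$ in the coset of $\eta$.
\end{lemm}

\begin{proof}
(1) We look for dominant monomials in $\chi(V_\eta)\chi(V_\xi)$. If the cosets differ, there is only one. Otherwise the two letters are $(i,z)$ and $(j,zq^k)$ in some order, with $k\ge\kappa$. By (Q2), a dominant monomial must use the highest monomial of $V_{(j,zq^k)}$. This can cancel a negative exponent of the other factor only if $(j,k)=(\bar i,\kappa)$, and the product is then $1$.

(2) The positive variables of $A_{j,z}^{-1}$ have degrees strictly between those of its two negative variables. So, within one coset, the variables of largest and of smallest degree in $m'/m$ have negative exponents. Since $m'$ is dominant, they occur in $m$.
\end{proof}

A word with monomial $m$ contains $L(m)$ once, and its other composition factors have smaller highest weights. Hence a property that satisfies two-out-of-three for short exact sequences passes from words to simple modules, by induction on the highest weight. One word for each monomial involved is enough. We call this argument \emph{triangularity}.

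\medskip\noindent{\bf 2.2} \ For a dominant weight $\lambda=\sum\lambda_i\omega_i$, let $\Delta_\lambda$ be the global Weyl module, that is, the universal integrable module generated by a vector of weight $\lambda$ killed by all $x_i^+(n)$. We use two further facts.

\smallskip\noindent(W1) ([CP], [Ka], [Na1], [BN, Theorem 4.16].) The top weight space of $\Delta_\lambda$ is the ring $R_\lambda=\bigotimes_i\CC[z_{i,1}^{\pm1},\dots,z_{i,\lambda_i}^{\pm1}]^{\mathfrak S_{\lambda_i}}$, on which $a_i(\ell)$ acts as $\sum_jz_{i,j}^\ell$. The module $\Delta_\lambda$ is a free right $R_\lambda$-module of rank $\prod_i(\dim V_{(i,1)})^{\lambda_i}$.

\smallskip\noindent(W2) ([Ch], [Ka].) For one of the two directions of monotonicity, every word whose letters have weakly monotone degrees in that direction is generated by its highest vector.

\smallskip
Since $V_\xi\ot{}^*V_\xi$ has the quotient $\one$, the words in (W2) are the \emph{decreasing} ones.

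\begin{defi}
A dominant monomial $m$ of weight $\lambda$ determines a maximal ideal $\m\subset R_\lambda$. Put $W_r(m)=\Delta_\lambda/\Delta_\lambda\m^r$. The \emph{local Weyl module} is $W(m)=W_1(m)$.
\end{defi}

By (W1) and (W2), $W(m)$ is isomorphic to any decreasing word with monomial $m$. It is simple if its letters lie in pairwise different cosets. All $\Ext$ groups below are Yoneda groups in the indicated category of finite-dimensional modules.

\begin{prop}\label{weyl}
{\rm(1)} Every object of $\C$ is a subquotient of a finite direct sum of modules $W_r(m)$.

{\rm(2)} Let $m$ have weight $\lambda$, and let $M\in\C$ have no weight greater than $\lambda$. Then passage to $\lambda$-weight spaces gives an isomorphism
\[
\Ext^*_\C(W(m),M)\cong\Ext^*_{R_\lambda}(R_\lambda/\m,M_\lambda).
\]
In particular, $\Ext^*_\C(W(m),\one)=0$ for $m\ne1$, and $\Ext^{>0}_\C(\one,\one)=0$.
\end{prop}

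\begin{proof}
Let $\pi$ be a finite set of dominant weights that is closed downwards. The weight modules whose weights are conjugate to elements of $\pi$ are the modules over a unital quotient $S=S_\pi$ of the modified algebra $\dot U$. Let $\lambda$ be maximal in $\pi$, let $1_\lambda$ be the corresponding idempotent, and put $J=S1_\lambda S$. Then
\[
S1_\lambda=\Delta_\lambda,\qquad 1_\lambda S1_\lambda=R_\lambda=:R,\qquad S/J=S_{\pi\setminus\lambda}=:S'.
\]
Let $d$ be the rank of $\Delta_\lambda$. The anti-involution exchanging the Chevalley generators shows that $1_\lambda S$ is also $R$-free of rank $d$. Let $\Phi$ be the matrix of the multiplication $1_\lambda S\times S1_\lambda\to R$, and $\delta=\det\Phi$. Then $\delta\ne0$, because the pairing is nondegenerate wherever $W(m)$ is simple. An element $B$ of $S1_\lambda\ot_R1_\lambda S=\Mat_d(R)$ acts on $\Delta_\lambda=R^d$ by $B\Phi$. Hence $J\cong\Mat_d(R)$, which is $\Delta_\lambda^{\oplus d}$ as a left module.

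We compare two topologies on $J$. A cofinite ideal $\mathfrak a$ of $S$ contains $\Mat_d(\mathfrak i)$, where $\mathfrak i=\mathfrak a\cap R$ is cofinite in $R$. Conversely, let $\mathfrak i\subseteq R$ be any cofinite ideal. By the Artin--Rees lemma, $\mathfrak i^n\cap\delta R\subseteq\delta\mathfrak i$ for some $n$. If $B\in J$ kills $\Delta_\lambda/\Delta_\lambda\mathfrak i^n$, then $\delta B=B\Phi\,\mathrm{adj}(\Phi)$ has entries in $\mathfrak i^n$. Therefore
\begin{equation}\label{AR}
J\cap\ann(\Delta_\lambda/\Delta_\lambda\mathfrak i^n)\subseteq\Mat_d(\mathfrak i).
\end{equation}

(1) It suffices to show that every cofinite ideal $\mathfrak a\subseteq S$ contains the annihilator of a finite sum of modules $W_r(m)$. By \eqref{AR}, there is such an annihilator $\mathfrak a_1$ with $\mathfrak a_1\cap J\subseteq\mathfrak a$. By induction on $|\pi|$, there is another one, $\mathfrak a_2$, contained in $(\mathfrak a\cap\mathfrak a_1)+J$. Then $\mathfrak a_1\cap\mathfrak a_2\subseteq\mathfrak a$.

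(2) Let $\widehat S$ be the completion of $S$ at its cofinite ideals. Extensions of finite-dimensional $S$-modules can be computed in the category of pseudocompact $\widehat S$-modules. The module $\widehat\Delta=\varprojlim\Delta_\lambda/\Delta_\lambda\mathfrak i$ is projective there, since it represents $M\mapsto M_\lambda$. By \eqref{AR} we have an exact sequence
\[
0\to\widehat\Delta^{\oplus d}\to\widehat S\to\widehat{S'}\to0.
\]
Products are exact in this category. So every product of copies of $\widehat{S'}$ is acyclic for $\Hom_{\widehat S}(-,N)$ when $N$ is a finite-dimensional $S'$-module. It follows that removing a maximal weight from $\pi$ does not change the $\Ext$ groups of the remaining modules. As $\C$ is the union over all $\pi$, we may compute $\Ext_\C$ over any $S_\pi$ that acts on the two modules.

Choose such a $\pi$ in which the weight of $m$ is maximal. Tensor $\Delta_\lambda$ with the Koszul resolution of $R/\m$ over the $\m$-adic completion of $R$. This is a projective resolution of $W(m)$, and it gives the formula.
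\end{proof}

\section{Central Derivations and Cohomology Rings}

\noindent{\bf 3.1} \ Let $\Xi$ be the group of Laurent monomials in the $Y_\xi$ modulo the subgroup generated by the $A_{j,z}$. It parametrizes the blocks of $\C$ [CM]. Put $E=\bigoplus_{k\ge1}\Xi\ot_\ZZ\CC$, and let $e_{\xi,k}$ be the image of $Y_\xi$ in the $k$-th summand. Thus $E$ is spanned by the $e_{\xi,k}$, subject to
\begin{equation}\label{E}
\sum_{i,s}c_{ij}(s)\,e_{(i,zq^s),k}=0\qquad(j\in I,\ z\in\CC^\times,\ k\ge1).
\end{equation}
A nontrivial product of integer powers of the $A_{j,z}$ involves letters of at least two different degrees. Hence no $e_{\xi,k}$ is zero.

\begin{prop}\label{center}
On every $M\in\C$ there is a unique finite expansion
\[
a_i(\ell)|_M=\sum_{z\in\CC^\times,\ k\ge0}N_{(i,z),k}\,\frac{\ell^kz^\ell}{k!}\qquad(\ell\ge1).
\]
For $p\in E^*$ put $p_M=\sum_\xi\sum_{k\ge1}p(e_{\xi,k})N_{\xi,k}$. Then $p_M$ is a nilpotent $U$-endomorphism, it is natural in $M$, and it vanishes if $M$ is simple. Moreover,
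\[
p_{M\ot M'}=p_M\ot1+1\ot p_{M'}.
\]
\end{prop}

\begin{proof}
Call a function of $\ell\ge1$ \emph{exponential} if it is a finite linear combination of the functions $\ell^kz^\ell$ with $z\ne0$. These functions are linearly independent. By \eqref{rel}, a multiple of $\mathrm{ad}\,a_j(1)$ sends $x_j^\pm(n)$ to $x_j^\pm(n+1)$. It is therefore invertible on the finite-dimensional span of the operators $x_j^\pm(n)|_M$, and we get an expansion
\[
x_j^\pm(n+\ell)|_M=\sum_{z,k}B_{z,k}\,\frac{\ell^kz^\ell}{k!}.
\]
On the top weight space of $W_r(m)$, the function $a_i(\ell)$ is exponential by (W1). Applying lowering operators and \eqref{rel}, we see that it is exponential on all of $W_r(m)$. By Proposition \ref{weyl}(1), it is exponential on every $M$.

By uniqueness, the $N_{\xi,k}$ are natural in $M$ and commute with the $k_i$ and $a_i(\ell)$. Comparing coefficients in \eqref{rel} and using \eqref{E}, we obtain
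\[
[p_M,x_j^\pm(n)]=\pm\sum_{z,\ k\ge1}\ \sum_{i,s}c_{ij}(s)\,p(e_{(i,zq^s),k})\,B_{z,k}=0.
\]
So $p_M$ is $U$-linear. It kills the highest vector of a simple module. Hence it vanishes on simple modules and is nilpotent in general.

By naturality and Proposition \ref{weyl}(1), it suffices to prove the Leibniz rule for $M=W_r(m)$ and $M'=W_r(m')$. Let $\lambda,\mu$ be the weights of $m,m'$. As $r\to\infty$, the differences of the two sides define a $U$-endomorphism $\psi$ of the completion of $\Delta_\lambda\ot\Delta_\mu$. This completion is free over the completion of $R_\lambda\ot R_\mu$, which is a domain, and $\psi$ is linear over that ring. On the top weight space $a_i(\ell)$ acts as $a_i(\ell)\ot1+1\ot a_i(\ell)$, so $\psi$ kills that space. The submodule it generates has full rank, because some fibre of $\Delta_\lambda\ot\Delta_\mu$ is simple. Thus $\psi=0$.
\end{proof}

\begin{defi}
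For a subspace $F\subseteq E$, let $\C_F$ be the full subcategory of modules $M$ with $p_M=0$ for all $p\in F^\perp$. We write $\Ext_F$ for $\Ext_{\C_F}$, and put $H_F=\Ext_F^*(\one,\one)$ and $\T_F=D^b(\C_F)$.
\end{defi}

The category $\C_F$ contains all simple modules. It is closed under direct sums, subquotients, tensor products and duals. Each $p_M$ depends on only finitely many values of $p$. So $\C=\C_E$ is the directed union of the $\C_{F'}$ with $F'\supseteq F$ and $\dim F'/F<\infty$, and
\begin{equation}\label{lim}
\Ext^*_\C(N,M)=\varinjlim_{F'}\Ext^*_{F'}(N,M)\qquad(N,M\in\C_F).
\end{equation}

For a dominant monomial $m$, let $E_m$ be the span of the $e_{\xi,k}$ with $1\le k\le m_\xi$. A tangent vector $\theta\in(\m/\m^2)^*$ defines a self-extension $W_\theta=\Delta_\lambda\ot_{R_\lambda}\CC[\varepsilon]/(\varepsilon^2)$ of $W(m)$.

\begin{lemm}\label{realize}
{\rm(1)} There is a surjection $\theta\mapsto e_\theta$ from $(\m/\m^2)^*$ onto $E_m$ such that every $p\in E^*$ acts on $W_\theta$ as $p(e_\theta)\varepsilon$.

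{\rm(2)} For each $e\in E$ there is a module $T_e\supseteq\one$ with an endomorphism $\nu$ such that $\nu^2=0$, the image of $\nu$ is $\one$, and every $p$ acts as $p(e)\nu$.
\end{lemm}

\begin{proof}
(1) Write $m=Y_{\xi_1}\cdots Y_{\xi_n}$ with $\xi_j=(i_j,z_j)$, and use the formal coordinates $z_j\exp(t_j)$. Put $s_{\xi,k}=\sum_{j:\,\xi_j=\xi}t_j^k$. By (W1), $p$ acts on the top weight space of $W_r(m)$, and hence on all of it, as multiplication by $\sum_{\xi,k\ge1}p(e_{\xi,k})s_{\xi,k}$. By Newton's identities, the $s_{\xi,k}$ with $k\le m_\xi$ give a basis of $\m/\m^2$, and the others vanish modulo $\m^2$. Take $e_\theta=\sum\theta(s_{\xi,k})e_{\xi,k}$.

(2) Choose $m$ and $\theta$ with $e=e_\theta$, and put $W=W(m)$. On ${}^*W\ot W_\theta$, each $p$ acts as $p(e)\nu$ with $\nu=1\ot\varepsilon$. The image of $\nu$ is ${}^*W\ot W$, which contains $\one$. Take $T_e=\nu^{-1}(\one)$.
\end{proof}

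\noindent{\bf 3.2} \ We now compute $H_F$, by enlarging $F$ one dimension at a time. We use injective resolutions in $\Ind\C_F$, the category of unions of objects of $\C_F$. By rigidity, the tensor product of an injective object with any object, on either side, is injective. The ring $H_F$ is graded commutative, and $h\in H_F$ acts on $X\in\T_F$ by the natural transformation $h\ot X$.

\begin{prop}\label{gysin}
Let $F'=F\oplus\CC e$, and choose $p\in F^\perp$ with $p(e)=1$. There is $\gamma\in H_F^2$ such that $\gamma\ot M=M\ot\gamma$ for all $M\in\C_F$, and such that for $N,M\in\C_F$ there is a long exact sequence
\[
\Ext_F^{n-2}(N,M)\xrightarrow{\gamma}\Ext_F^n(N,M)\to\Ext^n_{F'}(N,M)\xrightarrow{\beta}\Ext_F^{n-1}(N,M)\xrightarrow{\gamma}\cdots.
\]
The unlabelled map is induced by $\C_F\subseteq\C_{F'}$. For $n=1$, the map $\beta$ sends an extension, up to sign, to the map $N\to M$ that $p$ induces on it.
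\end{prop}

\begin{proof}
Inside $\C_{F'}$, the subcategory $\C_F$ is defined by $p=0$. We first show that $p$ is surjective on every injective $Q\in\Ind\C_{F'}$. Let $M\subseteq Q$ be finite-dimensional, with $p_M^k=0$. On $M\ot T_e^{\ot k}\in\C_{F'}$ write $p=p_1+p_2$, where $p_1$ acts on $M$ and $p_2$ on $T_e^{\ot k}$. Then $p_2^k=k!\,(1\ot\nu^{\ot k})$ has image $M$. Also $p_2^k=p_2^k-(-p_1)^k$ is divisible by $p$. Extending the inclusion of $M$ to a map $M\ot T_e^{\ot k}\to Q$, we find $M\subseteq pQ$.

Now let $M\in\C_F$, let $Q^\bullet$ be an injective resolution of $M$ in $\Ind\C_{F'}$, and put $K^\bullet=\ker(p|Q^\bullet)$. This is a complex of injectives of $\Ind\C_F$, and $\Hom(N,K^\bullet)=\Hom(N,Q^\bullet)$. The exact sequence $0\to K^\bullet\to Q^\bullet\xrightarrow{p}Q^\bullet\to0$ shows that $K^\bullet$ has cohomology $M$ in degrees $0$ and $1$, and none elsewhere. We obtain a triangle
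\[
M\to K^\bullet\to M[-1]\xrightarrow{\gamma_M}M[1],
\]
which is independent of the resolution. Applying $\Hom(N,-)$ gives the exact sequence. The identification $H^1(K^\bullet)\cong M$ sends a cocycle $dv$, with $v\in Q^0$, to $pv$, which gives the description of $\beta$.

Finally, put $\gamma=\gamma_\one$. Tensoring a resolution of $\one$ with $M$, on either side, gives a resolution of $M$. Hence $\gamma_M=\gamma\ot M=M\ot\gamma$.
\end{proof}

\begin{theorem}\label{coh}
Let $F\subseteq E$ be any subspace.

{\rm(1)} If $M$ is a nonempty word whose letters have weakly increasing degrees, then $\Ext^*_F(\one,M)=0$.

{\rm(2)} There are isomorphisms $\Sym(E/F)\cong H_F$, with $E/F$ in degree $2$, which are compatible with enlarging $F$. We have $h\ot M=M\ot h$ for all $h\in H_F$ and $M\in\C_F$.

{\rm(3)} For $N,M\in\C_F$, the $H_F$-module $\Ext_F^*(N,M)$ is finitely presented.
\end{theorem}

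\begin{proof}
(1) Such an $M$ is the right dual of a decreasing word $W(m)$ with $m\neq 1$. So $\Ext^*_\C(\one,M)=\Ext_\C^*(W(m),\one)=0$. Suppose that $\Ext_F^{j}(\one,M)=0$ for all $j<n$ and all $F$. By Proposition \ref{gysin}, the map $\Ext^n_F(\one,M)\to\Ext^n_{F'}(\one,M)$ is injective whenever $\dim F'/F<\infty$. By \eqref{lim}, $\Ext^n_F(\one,M)=0$.

(2) Let $Q$ be the injective hull of $\one$ in $\Ind\C$, and put
\[
Q_F=\{v\in Q:F^\perp v=0\},\qquad P_F=\{v\in Q:F^\perp v\subseteq\one\}.
\]
For $v\in P_F$, the functional $p\mapsto pv$ on $F^\perp$ is given by an element of $E/F$. This defines a homomorphism from $P_F$ to the trivial module $E/F$, with kernel $Q_F$. It is surjective, since the inclusion of $\one$ extends to a map $T_e\to Q$ for every $e$. We get an exact sequence in $\Ind\C_F$,
\[
0\to\one\to Q_F\to P_F/\one\to E/F\to0,
\]
and hence a linear map $u\colon E/F\to H_F^2$, compatible with enlarging $F$. The map $u$ is injective, because $Q_F$ is injective in $\Ind\C_F$ and
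\[
\Hom(\one,P_F/\one)\subseteq\Hom(\one,Q/\one)=\Ext^1_\C(\one,\one)=0.
\]
Let $F'=F\oplus\CC e$. Then $u(e)$ is nonzero and dies in $H_{F'}$. So it is a nonzero multiple of the class $\gamma$ of Proposition \ref{gysin}. In particular, $u(e)\ot M=M\ot u(e)$.

It remains to show that the induced map $\varphi_F\colon\Sym(E/F)\to H_F$ is bijective. Let $n>0$, and assume this in degrees below $n$ for all $F$. Let $F'=F\oplus\CC e$. The map $H_F^{n-1}\to H_{F'}^{n-1}$ is then surjective, so $\gamma$ is injective on $H_F^{n-2}$. Consequently, in degree $n$, the map $\varphi_F$ restricts to a bijection
\[
\ker\bigl(\Sym(E/F)\to\Sym(E/F')\bigr)\longrightarrow\ker(H_F\to H_{F'}),
\]
as both sides consist of the multiples of $e$. The maps between the symmetric algebras are surjective. So the five lemma and induction on $\dim F'/F$ give the same bijection for every $F'$ with $\dim F'/F<\infty$. Every element of degree $n$, on either side, lies in one of these kernels; for $H_F$ this follows from \eqref{lim} and Proposition \ref{weyl}(2). Thus $\varphi_F$ is bijective in degree $n$.

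(3) We have $\Ext_F^*(N,M)=\Ext_F^*(\one,{}^*N\ot M)$. The polynomial ring $H_F$ is coherent, so finite presentation of $\Ext^*_F(\one,-)$ satisfies two-out-of-three. It holds for all increasing words by (1) and (2). Apply triangularity.
\end{proof}

From now on we identify $H_F$ with $\Sym(E/F)$.

\medskip\noindent{\bf 3.3} \ A \emph{thick ideal} of $\T_F$ is a full triangulated subcategory closed under direct summands and under tensoring, on either side, with arbitrary objects. We write $\la X\ra$ for the thick ideal generated by $X$. Let $\Spec^hH_F$ be the space of homogeneous prime ideals. A \emph{Thomason subset} is a union of closed subsets, each defined by finitely many homogeneous equations.

\begin{defi}
For $X\in\T_F$, let $\ann X\subseteq H_F$ be the ideal spanned by the homogeneous $h$ with $h\ot X=0$. The \emph{support} $\supp X\subseteq\Spec^hH_F$ is the zero set of $\ann X$.
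\end{defi}

\begin{lemm}\label{supp}
For any subset $S\subseteq\Spec^hH_F$, the objects with support in $S$ form a thick ideal.
\end{lemm}

\begin{proof}
For a triangle $X'\to X\to X''$ we have $\ann X'\cdot\ann X''\subseteq\ann X$. So these objects form a thick subcategory. It is enough to check that it is stable under tensoring with modules $M$. Clearly $\ann X\subseteq\ann(X\ot M)$. By Theorem \ref{coh}(2), we also have $h\ot M\ot X=M\ot h\ot X$, so $\ann X\subseteq\ann(M\ot X)$.
\end{proof}

\begin{theorem}[{\bf Classification of Thick Ideals}]\label{main}
Let $F\subseteq E$ be any subspace.

{\rm(1)} For $X,Z\in\T_F$, we have $X\in\la Z\ra$ if and only if $\supp X\subseteq\supp Z$.

{\rm(2)} The map $\J\mapsto\bigcup_{X\in\J}\supp X$ is an isomorphism from the lattice of thick ideals of $\T_F$ onto the lattice of Thomason subsets of $\Spec^hH_F$.

{\rm(3)} The support of $W(m)$ is the linear subspace defined by
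\[
e_{\xi,k}=0\qquad(1\le k\le m_\xi).
\]
\end{theorem}

The two extreme cases are as follows.

\begin{coro}
The only thick ideals of $D^b(\C)$ are $0$ and $D^b(\C)$. Hence, if $D^b(\C)$ acts by exact functors on a nonzero triangulated category, no nonzero object acts as zero.
\end{coro}

\begin{proof}
Take $F=E$, so that $H_F=\CC$. The objects acting as zero form a thick ideal that does not contain $\one$.
\end{proof}

\begin{coro}
The prime thick ideals of $D^b(\C_0)$, in the sense of {\rm[NVY]}, are the ideals $\{X:\mathfrak p\notin\supp X\}$, for $\mathfrak p\in\Spec^h\Sym(E)$. For every fundamental module $V$, the chain
\[
\la\one\ra\supset\la V\ra\supset\la V^{\ot2}\ra\supset\cdots
\]
in $D^b(\C_0)$ is strictly decreasing.
\end{coro}

\begin{proof}
Every $X$ is a summand of $X\ot{}^*X\ot X$, so $\J\ot\J'$ generates $\J\cap\J'$. The prime ideals are therefore the meet-prime elements of the lattice in Theorem \ref{main}(2). By Hochster duality [Hc], these correspond to the points of $\Spec^h\Sym(E)$ in the stated way. The support of $V_\xi^{\ot k}=W(Y_\xi^k)$ is cut out by the $k$ independent linear forms $e_{\xi,1},\dots,e_{\xi,k}$.
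\end{proof}

The usual proofs of classification theorems rely on a braiding or on a tensor product formula for supports. Neither is available here. We use instead the poles of the $R$-matrix to reduce the problem to the subcategory generated by $\one$.

\section{Proof of the Classification Theorem}

\noindent{\bf 4.1} \ Fix $F$, and write $\T=\T_F$ and $H=H_F$. Let $\K\subseteq\T$ be the triangulated subcategory generated by $\one$. It consists of the complexes whose cohomology has only trivial composition factors, so it is thick. Theorem \ref{main} follows from three statements.

\begin{theorem}\label{A}
For every $X\in\T$ there is $K\in\K$ with $\la X\ra=\la K\ra$.
\end{theorem}

\begin{theorem}\label{B}
The supports of objects of $\K$ are exactly the closed sets defined by finitely many homogeneous equations. If $K,K'\in\K$ and $\supp K'\subseteq\supp K$, then $K'$ lies in the thick subcategory generated by $K$.
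\end{theorem}

\begin{theorem}\label{Cc}
The ideal $\ann W(m)$ is generated by the image of $E_m$ in $E/F$.
\end{theorem}

Indeed, by Lemma \ref{supp}, two objects that generate the same ideal have the same support. So Theorems \ref{A} and \ref{B} give Theorem \ref{main}(1). They also show that the map in (2) takes values in Thomason subsets. It is surjective, since a Thomason subset $S$ is the image of the ideal of objects supported in $S$.

For injectivity, suppose that $\supp X\subseteq\bigcup_{Z\in\J}\supp Z$. The set $\supp X$ is defined by equations in finitely many variables, so it has finitely many irreducible components. Looking at their generic points, we find $Z_1,\dots,Z_n\in\J$ with $\supp X\subseteq\supp(\bigoplus Z_j)$. Then $X\in\J$ by (1). Finally, (3) is Theorem \ref{Cc}.

\medskip\noindent{\bf 4.2} \ {\it Proof of Theorem \ref{A}.} \ Let $M(w)$ be the twist of $M$ by the loop rotation with parameter $w\in\CC^\times$. By [KS, \S5] (see also [EM1, Theorem 2.1]), the universal $R$-matrix gives intertwiners
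\[
c_{M,B}(w)\colon M(w)\ot B\to B\ot M(w)\qquad(M,B\in\C)
\]
that are meromorphic in $w$, and regular and invertible near $w=0$. They are natural in $M$ and $B$ and satisfy both hexagon identities. The family $c_{B,M}(w^{-1})^{-1}$ has the same properties, with $\infty$ in place of $0$.

Fix a letter $\xi$. Put $V=V_\xi$, and let $V^{(k)}$ be its $k$-th right dual. By (Q3), $V^{(k+2)}\cong V^{(k)}(\rho)$ for a constant $\rho$ with $|\rho|\ne1$. Of the two families above, choose the one that is regular at $\lim_{k\to\infty}\rho^k$, and write $c_{k,B}(w)$ for its member with $M=V^{(k)}$. For each $B$, it is regular and invertible at $w=1$ for all large $k$.

Apply naturality and a hexagon identity to $\mathrm{coev}\colon\one\to V^{(k+1)}\ot V^{(k)}$. This gives the crossing relation
\begin{equation}\label{cross}
c_{k,B}=(\mathrm{ev}\ot1\ot1)\,(1\ot c_{k+1,B}^{-1}\ot1)\,(1\ot1\ot\mathrm{coev}).
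\end{equation}
The right side is a partial transpose of $c_{k+1,B}^{-1}$. Thus, if $c_{k+1,B}$ is regular and invertible at $w=1$ and $B\ne0$, then $c_{k,B}$ is regular and nonzero there.

\begin{lemm}\label{regular}
Suppose that all letters of all composition factors of $B$ have degree at most $\deg\xi$. Then $c_{k,B}$ is regular at $w=1$ for $k\ge1$, and invertible there for $k\ge2$.

Put $c_B=c_{1,B}(1)$. If $\eta\ne\xi$ and $\deg\eta\le\deg\xi$, then $c_{V_\eta}$ is invertible. The kernel and the cokernel of $c_V$ are each $0$ or $\one$.
\end{lemm}

\begin{proof}
First let $B=V_\eta$. By Lemma \ref{letters}(1), $V^{(k)}\ot V_\eta$ is simple for $k\ge2$, and also for $k=1$ if $\eta\ne\xi$. A nonzero map from it to $V_\eta\ot V^{(k)}$ is then invertible. Descending induction on $k$, using \eqref{cross}, proves the assertions on regularity and invertibility, and shows that $c_V\ne0$. By (W2), ${}^*V\ot V$ is generated by its highest vector, so $c_V$ is nonzero on that vector. The only other composition factor is $\one$.

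By the hexagon identity, the first assertion holds for words. By naturality, it holds for simple $B$. For general $B$, use descending induction again. If $c_{k+1,B}(1)$ is invertible, then $c_{k,B}$ is regular at $1$. If also $k\ge2$, then $c_{k,B}(1)$ is invertible on all composition factors, and hence invertible.
\end{proof}

Call a finite set $\Sigma$ of letters \emph{closed} if all composition factors of words in $\Sigma$ have their letters in $\Sigma$. By Lemma \ref{letters}(2), every finite set of letters lies in a closed one. Let $\T(\Sigma)\subseteq\T$ consist of the complexes whose cohomology has composition factors only with letters in $\Sigma$. For closed $\Sigma$, it is stable under tensor products.

Assume now that $\Sigma$ is closed and that $\xi$ has maximal degree in $\Sigma$. Let $\C(\Sigma,n)$ be the Serre subcategory of $\C$ generated by the $L(m)$ with letters in $\Sigma$ and $m_\xi\le n$. Let $\T(\Sigma,n)$ consist of the objects of $\T$ with cohomology in $\C(\Sigma,n)$. Both are zero for $n=-1$. By Lemma \ref{letters}(2), a word in $\Sigma$ containing $\xi$ at most $n$ times lies in $\C(\Sigma,n)$. For the same reason, $\Sigma'=\Sigma\setminus\xi$ is closed. Note that $\T(\Sigma,0)=\T(\Sigma')$.

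\begin{lemm}\label{lower}
If $B\in\C(\Sigma,n)$, then the kernel and cokernel of $c_B$ lie in $\C(\Sigma,n-1)$.
\end{lemm}

\begin{proof}
By the snake lemma, this property satisfies two-out-of-three within $\C(\Sigma,n)$. By triangularity, we may assume that $B$ is a word containing $\xi$ at most $n$ times. Then $c_B$ is a composite of maps $1\ot c_{V_\eta}\ot1$. By Lemma \ref{regular}, the kernel and cokernel of each of these is either zero or the word $B$ with one letter $\xi$ deleted.
\end{proof}

\begin{prop}\label{deriv}
The functor $V\ot-\colon\T(\Sigma)\to\T(\Sigma)$ has an exact right adjoint $\partial$. For $X\in\T(\Sigma,n)$ there is a triangle
\[
\partial X\to{}^*V\ot X\to X\ot{}^*V\to\partial X[1],
\]
and $\partial X$ lies in $\T(\Sigma,n-1)\cap\la X\ra$.
\end{prop}

\begin{proof}
Only the cohomology of $X$, and not its terms, satisfies the hypothesis of Lemma \ref{regular}. We therefore construct the middle arrow in $\T$.

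Represent $X$ by a bounded complex. For large $k$, the maps $c_{k,B}(1)$ on its terms form an isomorphism $c_{k,X}\colon V^{(k)}\ot X\to X\ot V^{(k)}$. It induces $c_{k,H^jX}(1)$ on cohomology. Suppose that $k\ge1$, and that a morphism $c_{k+1,X}$ in $\T$ inducing all the $c_{k+1,H^jX}(1)$ has been found. By Lemma \ref{regular}, it is invertible in $\T$. So formula \eqref{cross} defines a morphism $c_{k,X}$ in $\T$. As tensoring is exact, this morphism induces $c_{k,H^jX}(1)$ on cohomology. In this way we reach $c_{1,X}$. Let $\partial X$ be its fibre. It lies in $\la X\ra$ by construction, and in $\T(\Sigma,n-1)$ by Lemma \ref{lower}.

For $Z\in\T(\Sigma)$ we claim that
\[
\Hom^*(Z,X\ot{}^*V)=\Hom^*(\one,{}^*Z\ot X\ot{}^*V)=0.
\]
All letters in the cohomology of ${}^*Z\ot X$ have degree at most $\deg{}^*\xi$. By Lemma \ref{letters}(2) and triangularity, this object lies in the triangulated subcategory generated by the increasing words in letters of degree at most $\deg{}^*\xi$. Appending ${}^*V$ to such a word gives a nonempty increasing word. So the claim follows from Theorem \ref{coh}(1).

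Consequently, there are isomorphisms
\[
\Hom(Z,\partial X)\cong\Hom(Z,{}^*V\ot X)\cong\Hom(V\ot Z,X),
\]
natural in $Z\in\T(\Sigma)$. Thus $\partial$ is a right adjoint of $V\ot-$. An adjoint of an exact functor is exact.
\end{proof}

Let $\mathcal V$ be the triangulated subcategory generated by $V\ot\T(\Sigma)$. The next lemma recovers an object of $\mathcal V$ from its derivative. Its proof is a standard ghost argument (see [Ro]).

\begin{lemm}\label{ghost}
If $X\in\mathcal V$, then $X\in\la\partial X\ra$.
\end{lemm}

\begin{proof}
Put $\J=\la\partial X\ra$ and $X_0=X$. Define $X_{j+1}$ as the cone of the counit:
\[
V\ot\partial X_j\to X_j\xrightarrow{g_j}X_{j+1}.
\]
Suppose that $\partial X_j\in\J$. Then $V\ot\partial X_j\in\J$, and $\partial(V\ot\partial X_j)\in\J$ by Proposition \ref{deriv}. Since $\partial$ is exact, $\partial X_{j+1}\in\J$. By induction, every $g_j$ becomes invertible in the quotient $\T/\J$.

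On the other hand, every map $V\ot Z\to X_j$ with $Z\in\T(\Sigma)$ factors through the counit, so it is killed by $g_j$. By induction on $k$, the composite $g_{k-1}\cdots g_0$ kills every map to $X$ from a $k$-fold extension of objects $V\ot Z$. For some $k$, the object $X$ is itself such an extension. Hence $g_{k-1}\cdots g_0=0$. So $X$ vanishes in $\T/\J$, that is, $X\in\J$.
\end{proof}

We can now finish the proof. The functor $\partial$ kills $\T(\Sigma')=\T(\Sigma,0)$, so $\Hom(\mathcal V,\T(\Sigma'))=0$. Therefore the objects $X$ that fit into a triangle
\[
X'\to X\to X'',\qquad X'\in\mathcal V,\quad X''\in\T(\Sigma'),
\]
form a triangulated subcategory. Every monomial in $\Sigma$ is represented by a word that either begins with $V$ or avoids $\xi$. By triangularity, this subcategory is all of $\T(\Sigma)$.

For such a triangle, $\partial X'\cong\partial X$. By Lemma \ref{ghost} and Proposition \ref{deriv}, we have $X'\in\la\partial X\ra\subseteq\la X\ra$. It follows that
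\[
\la X\ra=\la\partial X\oplus X''\ra.
\]
If $X\in\T(\Sigma,n)$ with $n\ge1$, then $\partial X\oplus X''\in\T(\Sigma,n-1)$. After $n$ such steps we reach an object of $\T(\Sigma')$ that generates $\la X\ra$. Every object of $\T$ lies in some $\T(\Sigma)$, and $\T(\emptyset)=\K$. Induction on $|\Sigma|$ proves the theorem.\hfill$\Box$

\medskip\noindent{\bf 4.3} \ {\it Proof of Theorem \ref{B}.} \ We first identify $\K$ with the category of perfect dg modules over $H$, where $H$ has zero differential.

Choose a totally ordered basis $(e_\alpha)$ of $E/F$ and an injective resolution $Q$ of $\one$ in $\Ind\C_F$. Choose chain maps $u_\alpha\colon Q\to Q[2]$ representing the $e_\alpha$. Let $\mathbf Q$ be the direct limit of the complexes $Q^{\ot\Lambda}$ over the finite sets $\Lambda$ of indices, the transition maps being given by $\one\to Q$. Direct limits of injectives are injective in $\Ind\C_F$, so $\mathbf Q$ is again an injective resolution of $\one$.

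Let $u_\alpha$ act on the factor of $\mathbf Q$ with index $\alpha$. These operators commute strictly and still represent the $e_\alpha$. They define a map of dg algebras $H\to\mathrm{End}^\bullet(\mathbf Q)$, which is a quasi-isomorphism by Theorem \ref{coh}(2). This gives the required equivalence. The dg module attached to $K\in\K$ has cohomology $\Hom^*(\one,K)$.

The support of $K$ is the support of the $H$-module $\Hom^*(\one,K)$. Indeed, $\ann K$ kills this module. Conversely, if $h$ kills it, then a power of $h$ kills $\Hom^*(K,K)$, because $K$ is a finite extension of shifts of $\one$.

For the same reason, the dg module attached to $K$ can be taken free of finite rank as a graded module. Its differential involves only finitely many of the $e_\alpha$. So it is extended from a finitely generated polynomial subring $H'\subseteq H$, and $\supp K$ is defined by finitely many equations. Conversely, the Koszul complex of homogeneous elements $h_1,\dots,h_k$ is supported exactly on their common zero set.

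Finally, let $\supp K'\subseteq\supp K$. Both dg modules are extended from one such subring $H'$. As $H$ is a polynomial ring over $H'$, the inclusion of supports already holds over $H'$. We now apply Hopkins' theorem in its graded form [CI, \S3]: for perfect dg modules $K',K$ over a noetherian commutative graded ring with zero differential, if the support of the cohomology of $K'$ lies in that of $K$, then $K'$ is in the thick subcategory generated by $K$. Extending scalars to $H$ completes the proof.\hfill$\Box$

\medskip\noindent{\bf 4.4} \ {\it Proof of Theorem \ref{Cc}.} \ Put $W=W(m)$. Let $e\in E_m$ with $e\notin F$, and write $e=e_\theta$ as in Lemma \ref{realize}. Apply Proposition \ref{gysin} to $F'=F\oplus\CC e$. The extension $W_\theta$ lies in $\C_{F'}$, and $\beta$ sends it to $\pm\mathrm{id}_W$. Hence $\gamma\ot W=0$. Since $\gamma$ is a nonzero multiple of $e$, we get $e\in\ann W$.

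Conversely, let $h\in H$ be homogeneous and outside the ideal generated by $E_m$. We must show that $h\ot W\ne0$, and we may assume that $h$ has positive degree. Choose $p\in(F+E_m)^\perp$ with $h(p)\ne0$, and put $F_1=\ker p$. Then $H_{F_1}=\CC[\gamma]$, where $\gamma$ is the class attached to $F_1\subset E$. The image of $h$ in this ring is a nonzero multiple of a power of $\gamma$. So it suffices to prove that $\gamma$ acts injectively on the nonzero space $\Ext^*_{F_1}(W,L(m))$.

By Proposition \ref{weyl}(2), we have
\[
\Ext^*_\C(W,L(m))\cong\Ext^*_{R_\lambda}(R_\lambda/\m,R_\lambda/\m)={\textstyle\bigwedge^*}(\m/\m^2)^*.
\]
Under this isomorphism, a product $\theta_1\cdots\theta_k$ corresponds, up to sign, to the Yoneda product of the extensions $W_{\theta_j}$ followed by the projection $W\to L(m)$. By Lemma \ref{realize}(1), every $W_\theta$ lies in $\C_{F_1}$, because $E_m\subseteq F_1$. Hence the map
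\[
\Ext^*_{F_1}(W,L(m))\to\Ext^*_\C(W,L(m))
\]
is surjective. In the sequence of Proposition \ref{gysin} we therefore have $\beta=0$, and $\gamma$ is injective.\hfill$\Box$

\medskip
This completes the proof of Theorem \ref{main}.

\end{document}
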